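\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\qc}{\chi_{\mathrm{q}}}
\newcommand{\Lr}{{\lhd}}
\newcommand{\Rr}{{\rhd}}
\DeclareMathOperator{\Ind}{Ind}
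\DeclareMathOperator{\hgt}{ht}
\allowdisplaybreaks

\begin{document}
\title{Yangians and BGG resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a resolution of Bernstein--Gelfand--Gelfand type for every Kirillov--Reshetikhin module over the Yangian of an arbitrary complex simple Lie algebra. Its terms lie in category $\cO$, they admit analytic continuation in the level of the module, and their q-characters factorize into Baxter Q-functions. The same complex exists at negative levels, where its homology obeys a Borel--Weil--Bott rule. Resolutions of this kind were previously constructed at cominuscule nodes.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\g$ be a complex simple Lie algebra, $I$ its set of Dynkin nodes, and $Y(\g)$ its Yangian. The fusion hierarchy of a rational spin chain is built on a distinguished family of finite-dimensional $Y(\g)$-modules, the {\it Kirillov--Reshetikhin modules} $W^{(i)}_k$, indexed by a node $i\in I$ and a level $k\in\Z_{\geq0}$. The purpose of this paper is to resolve all of them by infinite-dimensional modules that make sense at complex level.

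The model to keep in mind is $\g=\mathfrak{sl}_2$. Here $W_k$ is the irreducible $\g$-module of dimension $k+1$, and its resolution by Verma modules \cite{BGG}
\begin{equation}\label{eq:sl2}
0\longrightarrow M_{-k-2}\longrightarrow M_k\longrightarrow W_k\longrightarrow 0
\end{equation}
lifts to the Yangian through the evaluation map. The two Verma modules exist for every $k\in\C$, and the transfer matrix of each is a product of two Baxter operators. So \eqref{eq:sl2} turns the transfer matrix of $W_k$ into a Wronskian. This idea goes back to \cite{BLZ}; for Yangians of type A see \cite{BFLMS}.

Outside type A there is no evaluation map, and the classical BGG resolution is of no direct use. Frassek--Karpov--Tsymbaliuk \cite{FKT} found a substitute when $i$ is {\it cominuscule}, that is, when $\alpha_i$ has coefficient one in the highest root. Then $W_k^{(i)}$ is irreducible over $\g$, and they resolve it as a $\g$-module by means of a Cousin complex on a partial flag variety. They indicate that the resolution should be one of Yangian modules, and for classical $\g$ they prove the resulting identity of transfer matrices. This leaves open the existence of such resolutions at the other nodes. These are most nodes outside type A, and all nodes in types $E_8$, $F_4$ and $G_2$.

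Theorem \ref{thm:main} answers this question for all $\g$ and $i$. Let $N$ be the sum of the coefficients of $\alpha_i$ in the positive roots. We obtain an exact sequence of $Y(\g)$-modules in category $\cO$,
$$0\longrightarrow \M_N(k)\longrightarrow\cdots\longrightarrow\M_1(k)\longrightarrow\M_0(k)\longrightarrow W^{(i)}_k\longrightarrow0,$$
with the following properties.
\begin{itemize}
\item The $\M_p(k)$ split into summands indexed by the weights of a fundamental module over a simply-laced Lie algebra, the unfolding of $\g$.
\item Each summand is a member of a family of modules depending holomorphically on a complex level. Its q-character is a sum of products of two q-characters of shifted Yangians, one of which does not involve $k$.
\item The complex $\M_\bullet(k)$ is defined for all $k\in\Z$. It is exact in a window of negative $k$, and below this window its only homology is a Kirillov--Reshetikhin module in degree $N$.
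\end{itemize}

\

Let us compare with earlier work. A bilinear formula for Kirillov--Reshetikhin transfer matrices in terms of Q-functions appears in Ekhammar--Shu--Volin \cite{ESV}. The q-character of $W_k^{(i)}$ was written as a generalized minor by Francone--Leclerc \cite{FL} in simply-laced types, and by Bi \cite{Bi} in general. The Euler characteristic of our complex can be extracted from such a minor, so the novelty lies in the modules and maps rather than in this identity. Limits of Kirillov--Reshetikhin modules were introduced by Hernandez--Jimbo \cite{HJ}. Their analytic continuation over $Y(\g)$, the {\it asymptotic modules}, is due to Zhang \cite{Zh}. Our $\M_0(k)$ has the q-character of an asymptotic module, and we continue the other terms in the level as well.

The proof passes through quiver Hecke algebras. Their relation to shifted Yangians was found by Kamnitzer--Tingley--Webster--Weekes--Yacobi \cite{KTWWY} in simply-laced types; see \cite{KLLPW} for recent developments, and Varagnolo--Vasserot \cite{VV} for the unfolding in the trigonometric setting. We need only an exact functor in one direction, which we construct directly in all types. The module to which we apply it is a form of the simple module by which Webster \cite[\S7]{We} categorifies coevaluation, and which he resolves in terms of standard modules. For simply-laced $\g$ and $k\geq0$, that analysis together with \cite{KTWWY} should give another approach to exactness. We obtain it instead from the Coxeter complex, by the argument of Deligne--Lusztig \cite{DL} and Kato \cite{Ka}. This gives a single exact sequence, independent of $k$, which accounts for all levels at once.

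We do not treat quantum affine algebras, and at cominuscule nodes we do not identify our terms with those of \cite{FKT}.

Section \ref{sec:pre} fixes notation and recalls a representation by difference operators. In Section \ref{sec:klr} we attach an exact sequence to every module over a quiver Hecke algebra. Section \ref{sec:asym} constructs the functor and the holomorphic families. Kirillov--Reshetikhin modules are identified in Section \ref{sec:KR}, and the resolutions are assembled in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

Let $(\alpha_j)_{j\in I}$ be the simple roots of $\g$. Put $d_{jl}:=\frac12(\alpha_j,\alpha_l)$, $d_j:=d_{jj}$ and $c_{jl}:=2d_{jl}/d_j$, the form being normalized by $\min_jd_j=1$. Let $r:=\max_jd_j$, let $h^\vee$ be the dual Coxeter number, and set
$$\eta:=\tfrac12rh^\vee.$$
The involution of $I$ induced by $-w_0$ is written $j\mapsto j^*$. We fix a total order on $I$.

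For $\sigma\in\Z^I$ the {\it shifted Yangian} $Y_\sigma(\g)$ has generators $x^\pm_{j,n}$, $\xi_{j,p}$, where $j\in I$, $n\geq0$, $p\in\Z$, and relations
\begin{gather*}
[\xi_{j,p},\xi_{l,q}]=0,\qquad [x^+_{j,m},x^-_{l,n}]=\delta_{jl}\xi_{j,m+n},\\
[\xi_{j,p+1},x^\pm_{l,n}]-[\xi_{j,p},x^\pm_{l,n+1}]=\pm d_{jl}(\xi_{j,p}x^\pm_{l,n}+x^\pm_{l,n}\xi_{j,p}),\\
[x^\pm_{j,m+1},x^\pm_{l,n}]-[x^\pm_{j,m},x^\pm_{l,n+1}]=\pm d_{jl}(x^\pm_{j,m}x^\pm_{l,n}+x^\pm_{l,n}x^\pm_{j,m}),\\
\mathrm{ad}^{1-c_{jl}}_{x^\pm_{j,0}}(x^\pm_{l,n})=0\quad(j\neq l),\qquad
\xi_j(u):=\sum_p\xi_{j,p}u^{-p-1}=u^{\sigma_j}+\text{lower terms}.
\end{gather*}
The Yangian is $Y(\g):=Y_0(\g)$. A vector has weight $\mu$ if each $\xi_{j,-\sigma_j}$ acts on it by $(\alpha_j,\mu)$. A module is in category $\cO$ if it is a sum of finite-dimensional weight spaces and its weights lie in finitely many cones $\mu-\sum_j\Z_{\geq0}\alpha_j$. Its {\it $\ell$-weights} are the joint generalized eigenvalues of $(\xi_j(u))_{j\in I}$, and its {\it q-character} $\qc$ is their formal sum with multiplicities; see \cite{HZ}.

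Let $\Psi_{j,x}$ be the $I$-tuple with $u+x$ in place $j$ and $1$ elsewhere, and set
$$Y_{j,x}:=\frac{\Psi_{j,x+d_j/2}}{\Psi_{j,x-d_j/2}},\qquad A_{j,x}:=\prod_{l\in I}\frac{\Psi_{l,x+d_{jl}}}{\Psi_{l,x-d_{jl}}}.$$
The weight of $A_{j,x}$ is $\alpha_j$. A finite-dimensional irreducible $Y(\g)$-module is determined by its highest $\ell$-weight, which is {\it dominant}, that is, a monomial in the $Y_{j,x}$ with non-negative exponents \cite{Dr}. The Kirillov--Reshetikhin module $W^{(i)}_{k,x}$ has highest $\ell$-weight $\Psi_{i,x+kd_i}/\Psi_{i,x}$. We abbreviate $W^{(i)}_k:=W^{(i)}_{k,0}$.

\subsection{Configurations.}
A {\it site} is a pair $(j,y)\in I\times\C$, with {\it colour} $j$ and {\it position} $y$. Its {\it vertex} is $(j,y+d_j\Z)$. The vertices of two sites $(j,y)$ and $(l,y')$ are declared adjacent if
$$c_{jl}<0\quad\text{and}\quad y-y'\in\min(d_j,d_l)(\tfrac12+\Z).$$
By inspection, every component of this graph is a simply-laced Dynkin diagram. It is that of $\g$ if $\g$ is simply laced, and it is $A_{2n-1}$, $D_{n+1}$, $E_6$, $D_4$ if $\g$ is of type $B_n$, $C_n$, $F_4$, $G_2$. This is the unfolding used in \cite{FO}. Translation of positions by $t\in\C$ is an automorphism of the graph, and it is trivial for $t\in r\Z$.

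We shall also fix one or two {\it red strands}. A red strand has a colour $j$ and a position $x$, and it counts as an additional vertex, adjacent only to the vertex of $(j,x-\frac12d_j)$. A {\it configuration} $\by$ consists of the red strands and of a finite multiset of sites, its {\it black strands}. Its {\it content} is the multiset of its vertices.

For $j\neq l$ define a polynomial $G_{jl}(z)$ of degree $-c_{lj}$: it is $1$, $z$, $z^2-\frac14$ or $z^3-z$ according as $c_{lj}=0,-1,-2$ or $-3$. Let $\Lambda_{l,y}$ be the $I$-tuple with $(u+y)^2-\frac14d_l^2$ in place $l$ and $G_{jl}(u+y)^{-1}$ in place $j\neq l$. Telescoping gives
\begin{gather}
\Lambda_{l,y+d_l}=\Lambda_{l,y}A_{l,y+d_l/2},\label{eq:step}\\
A_{j,x}=Y_{j,x-d_j/2}Y_{j,x+d_j/2}\prod_{l\neq j}\ \prod_{G_{jl}(\rho)=0}Y_{l,x+\rho}^{-1}.\label{eq:AY}
\end{gather}
The $\ell$-weight of a configuration is
$$\bm(\by):=\prod_{(j,x)\text{ red}}\Psi_{j,x}\prod_{(l,y)\text{ black}}\Lambda_{l,y}^{-1}.$$

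For a strand $s$ which is not black of colour $j$, put $G_{j,s}:=G_{jl}$ if $s$ is black of colour $l$. If $s$ is red, put $G_{j,s}(z):=z$ when its colour is $j$, and $G_{j,s}:=1$ otherwise. The roots of $G_{j,s}$ are simple and lie in $(-\frac12d_j,\frac12d_j)$. More precisely, if $s$ has position $y_s$, then
\begin{equation}\label{eq:zero}
G_{j,s}(y_s-y-\tfrac12d_j)=0\iff s\text{ is adjacent to }(j,y)\text{ and }0<y_s-y<d_j.
\end{equation}
If $s$ is adjacent to $(j,y)$, then $y_s-y$ is real and does not belong to $d_j\Z$.

\subsection{Difference operators.}
Take a finite set of coloured strands, with a variable $w_s$ for each strand $s$. Let $S_j$ be the set of black strands of colour $j$. For $s\in S_j$ let $D_s$ be the substitution $w_s\mapsto w_s+d_j$. Write $s\prec j$ if $s$ is red or is black of colour $<j$, and $s\succ j$ if $s$ is black of colour $>j$.

\begin{theorem}[\cite{GKLO,BFN,NW}]\label{thm:GKLO}
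The following formulas define a homomorphism from $Y_\sigma(\g)$ to difference operators with rational coefficients, where $\sigma_j$ is the degree in $u$ of the first expression:
\begin{align*}
\xi_j(u)&\mapsto\prod_{s\notin S_j}G_{j,s}(u+w_s)\prod_{s\in S_j}\big((u+w_s)^2-\tfrac14d_j^2\big)^{-1},\\
x^+_{j,n}&\mapsto\sum_{s\in S_j}(-w_s-\tfrac12d_j)^n\,\frac{\prod_{s'\prec j}G_{j,s'}(w_{s'}-w_s-\frac12d_j)}{\prod_{s'\in S_j\setminus s}(w_{s'}-w_s)}\,D_s,\\
x^-_{j,n}&\mapsto-\frac1{d_j}\sum_{s\in S_j}(-w_s+\tfrac12d_j)^n\,\frac{\prod_{s'\succ j}G_{j,s'}(w_{s'}-w_s+\frac12d_j)}{\prod_{s'\in S_j\setminus s}(w_{s'}-w_s)}\,D_s^{-1}.
\end{align*}
\end{theorem}
This is \cite[Theorem 5.4]{NW} at $\hbar=1$, with the variables of colour $j$ there replaced by $-w_s-\frac12d_j$, up to a rescaling of the $x_j^\pm$. The constant $-1/d_j$ makes $[x^+_{j,m},x^-_{j,n}]$ equal to the sum of the residues of $u^{m+n}\xi_j(u)$. The operators commute with the permutations of each $S_j$.

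\section{Quiver Hecke algebras}\label{sec:klr}

Let $\nu$ be a multiset of $n$ vertices in which no red vertex is repeated. Its orderings $\ba=a_1\cdots a_n$ are called {\it words}, and $\overline\ba$ is the reversed word. For adjacent vertices write $a\prec b$ if $a$ is red, or if both are black and $a$ has the smaller colour. The quiver Hecke algebra $\R=\R(\nu)$ of \cite{KL,Ro} is the algebra of operators on $P:=\bigoplus_\ba\C[x_1,\dots,x_n]1_\ba$ generated by the projections $1_\ba$, the {\it dots} $x_l$, and the operators
$$\tau_l(f1_\ba):=\begin{cases}
\dfrac{f-s_lf}{x_l-x_{l+1}}\,1_\ba&\text{if }a_l=a_{l+1},\\[2mm]
(x_l-x_{l+1})(s_lf)\,1_{s_l\ba}&\text{if }a_l,a_{l+1}\text{ are adjacent and }a_l\prec a_{l+1},\\[1mm]
(s_lf)\,1_{s_l\ba}&\text{otherwise.}
\end{cases}$$
We use its standard presentation and its basis theorem. For $w\in\Sym_n$ define $\tau_w$ by a choice of reduced expression. Then $\R=\bigoplus_{w,\ba}\tau_w\C[x]1_\ba$. Modulo terms with shorter permutations, $\tau_w$ is independent of the choice, and $\tau_w\tau_{w'}=\tau_{ww'}$ when the lengths add.

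For a set of integers $J$ let $\R_J$ be generated by the $1_\ba$, the dots, and the $\tau_l$ with $l\notin J$. Thus $\R_{\{0\}}=\R$, and $\R_{\{m\}}$ is the sum of the algebras $\R(\nu_1)\otimes\R(\nu_2)$ with $\nu_1+\nu_2=\nu$ and $|\nu_1|=m$. We write $\Ind$ for the exact functor $\R\otimes_{\R_{\{m\}}}-$.

The sum of the dots on all black strands of a given colour is central, and so is the dot on a red strand. Call a finite-dimensional $\R_J$-module {\it admissible} if these central elements act by zero and all dots act nilpotently. Simple modules with nilpotent dots are admissible. Admissibility is preserved by restriction and subquotients. It is also preserved by induction, because symmetric polynomials in the dots are central.

Let $0\leq m<n$ and let $U$ be an admissible $\R_{\{m\}}$-module. Its {\it Coxeter complex} is
$$B(U):=\bigoplus_{J\subseteq\{m+1,\dots,n-1\}}\R_{\{m\}}\otimes_{\R_{J\cup\{m\}}}U.$$
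The summand $J$ has homological degree $|J|$. The differential is the alternating sum of the natural surjections obtained by removing one element from $J$.

\begin{lem}\label{lem:flat}
The homology of $B(U)$ is concentrated in degree $n-m-1$. Denote it by $U^\flat$. Then $U\mapsto U^\flat$ is exact, and for words $\ba,\bb$ of lengths $m,n-m$ we have
$$\dim1_{\ba\bb}U^\flat=\dim1_{\ba\overline\bb}U.$$
\end{lem}
\begin{proof}
The summand $J$ is $\bigoplus_w\tau_w\otimes U$, where $w$ runs over the permutations of the last $n-m$ places whose set $\mathrm{Des}(w)$ of right descents is contained in $J$. Filter by the length of $w$. The surjection attached to $J'\subset J$ preserves $\tau_w\otimes U$ if $\mathrm{Des}(w)\subseteq J'$. Otherwise $w=w'w''$ with $\tau_{w''}\in\R_{J'\cup\{m\}}$ and $w'$ shorter than $w$, so the surjection lowers the filtration.

The associated graded complex is therefore a sum over $w$ of $U$ tensored with the simplicial complex of the sets $J\supseteq\mathrm{Des}(w)$. The latter is acyclic unless $w$ is the longest permutation, in which case it has a single term, of degree $n-m-1$. This permutation reverses the last $n-m$ letters of a word, which gives the dimensions. Exactness follows from the concentration in one degree.
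\end{proof}

Clearly $(X\boxtimes Z)^\flat=X\boxtimes Z^\flat$. The next result categorifies the antipode axiom of the shuffle algebra.

\begin{prop}\label{prop:antipode}
Let $M$ be an admissible $\R$-module. Put $C_0:=M$ and $C_p:=\Ind\big((M|_{\R_{\{n-p\}}})^\flat\big)$ for $1\leq p\leq n$, so that $C_n=M^\flat$. There is an exact sequence of admissible $\R$-modules
$$0\longrightarrow C_n\longrightarrow C_{n-1}\longrightarrow\cdots\longrightarrow C_1\longrightarrow C_0\longrightarrow0.$$
\end{prop}
\begin{proof}
Take $m=0$. For $0\leq p\leq n-1$ let $F_p\subseteq B(M)$ be the sum over the sets $J\subseteq\{n-p,\dots,n-1\}$. These are subcomplexes, and $F_0=M$. For $p\geq1$ the quotient $F_p/F_{p-1}$ is the sum over the sets with $\min J=n-p$. It equals $\Ind B(M|_{\R_{\{n-p\}}})$ with degrees raised by one. By Lemma \ref{lem:flat} its homology is $C_p$, placed in degree $p$.

Hence the first page of the spectral sequence of the filtration is a single complex $C_{n-1}\to\cdots\to C_0$, and its homology is that of $B(M)$. By Lemma \ref{lem:flat} again, this homology is $M^\flat$ in degree $n-1$.
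\end{proof}

\section{Asymptotic families}\label{sec:asym}

In this section we turn admissible modules into modules over shifted Yangians, and we show that induced modules vary holomorphically with the position of a red strand.

\subsection{The functor.}
Fix the red strands and a content $\nu$ that includes them. List the strands of a configuration $\by$ by increasing real part of their positions. Break ties by the imaginary part and then by colour, with red strands first. This gives a word $\ba(\by)$ in which the strands at a common site are consecutive. Let $\Sym_\by$ be the group of permutations of such strands.

For $a_l=a_{l+1}$ we have $s_l=1-(x_l-x_{l+1})\tau_l$ on $1_\ba P$. So the projection $e_\by$ of $P$ onto $\C[x]^{\Sym_\by}1_{\ba(\by)}$ given by averaging is an idempotent of $\R$. It is a rank one idempotent in a product of nil-Hecke algebras, each a matrix algebra over its centre. Consequently
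\begin{equation}\label{eq:nilhecke}
\dim e_\by M=\dim1_{\ba(\by)}M\,/\,|\Sym_\by|.
\end{equation}
Set $\Phi(M):=\bigoplus_\by e_\by M$, the sum over all configurations of content $\nu$.

\begin{prop}\label{prop:functor}
$\Phi$ is an exact functor from admissible $\R(\nu)$-modules to $Y_\sigma(\g)$-modules, where $\sigma$ is the degree of $\bm(\by)$. The summand $e_\by M$ consists of weight vectors and has $\ell$-weight $\bm(\by)$.
\end{prop}
\begin{proof}
Let $\widehat\R$ be the completion of $\R$ at the augmentation ideal of the symmetric polynomials in the dots. It acts on every admissible module, and it acts faithfully on $\widehat P:=\bigoplus_\ba\C[[x]]1_\ba$.

Consider the points $(w_s)=(y_s)$ whose coordinates form a configuration of content $\nu$. At such a point use local coordinates $x_s=w_s-y_s$. The operators of Theorem \ref{thm:GKLO} act on the direct sum, over these points, of the fraction fields of the rings $\C[[x_s]]$. The regular elements that are invariant under permutations of each $S_j$ form the subspace $\bigoplus_\by e_\by\widehat P$.

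We claim that each generator preserves this subspace, and that its components lie in $e_{\by'}\widehat\R e_\by$. By faithfulness these components then satisfy the relations of $Y_\sigma(\g)$, so they act on $\Phi(M)$, functorially in $M$.

The coefficients of $\xi_j(u)$ are symmetric polynomials in the $w_s$, so the claim holds for them. As the dots are nilpotent on $M$, the $\ell$-weight of $e_\by M$ is $\bm(\by)$. The element $\xi_{j,-\sigma_j}$ is a linear combination of the red variables and of the sums $\sum_{s\in S_l}w_s$. By admissibility it is a scalar on $e_\by M$.

Consider $x^-_{j,n}$. It has components from $\by$ to the configurations $\by'$ obtained by moving one strand from a site $(j,y)$ to $(j,y+d_j)$. Let $S'$ be the set of strands of $\by'$ at the latter site, and let $s$ be the first of them. The component is
\begin{equation}\label{eq:component}
f\longmapsto\sum_{s'\in S'}(s\ s')\left(\frac{g\,\tilde f}{\prod_{s''\in S'\setminus s}(x_{s''}-x_s)}\right).
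\end{equation}
Here $\tilde f$ is $f$ with its variables relabelled by the cycle that carries the last strand at $(j,y)$ to the place of $s$. The factor $g$ collects the numerator and the remaining denominators, which are units. It is a power series, symmetric in the variables of $S'\setminus s$.

The cycle crosses no strand with the vertex of $s$. The adjacent strands that it crosses are those with position strictly between $y$ and $y+d_j$. Let $K$ be the set of those among them that are $\succ j$. The product of the $\tau_l$ along the cycle sends $f$ to $\pm\tilde f\prod_{s'\in K}(x_{s'}-x_s)$, and by \eqref{eq:zero} this product of linear forms divides $g$. Finally, by Lagrange interpolation, the sum over $S'$ in \eqref{eq:component} is up to sign the composite of the divided differences along $S'$. So \eqref{eq:component} is a product of some $\tau_l$, a power series, and some further $\tau_l$. It lies in $e_{\by'}\widehat\R e_\by$.

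For $x^+_{j,n}$ the strand moves to the left. The crossings that produce a linear factor are now those with adjacent strands $\prec j$, again in agreement with the numerator and \eqref{eq:zero}. The rest of the argument is the same. Exactness is clear.
\end{proof}

Let $U$ be an admissible module over $\R(\nu_1)\otimes\R(\nu_2)$. We have $\Ind U=\bigoplus_w\tau_w\otimes U$, the sum over shuffles $w$. Counting shuffles and using \eqref{eq:nilhecke}, we get
\begin{equation}\label{eq:shuffle}
\dim e_\bu\Ind U=\sum_{\by+\bz=\bu}\dim(e_\by\otimes e_\bz)U,
\end{equation}
where $\by$ and $\bz$ have contents $\nu_1$ and $\nu_2$. Moreover $\bm(\by+\bz)=\bm(\by)\bm(\bz)$.

Call an admissible $\R(\nu)$-module $X$ {\it anchored} if $\nu$ has exactly one red vertex and every word with $1_\ba X\neq0$ begins with it. Call $U$ anchored if this holds for both tensor factors. In these cases the real parts of the positions that occur in $\Phi(X)$ or $\Phi(\Ind U)$ are bounded below. By \eqref{eq:step}, moving a strand of colour $j$ one step to the right lowers the weight by $\alpha_j$. Hence $\Phi(X)$ and $\Phi(\Ind U)$ are in category $\cO$.

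\subsection{Analytic continuation.}
Let $U$ be anchored, and suppose that all positions belonging to $\nu_1$ and $\nu_2$ lie in $\frac12\Z$. For $t\in\C$ let $U_t$ be the same module, after the vertices and the red strand of $\nu_2$ have been translated by $t$. The next statement is an analogue of the asymptotic construction of \cite{Zh}, where the dependence on the parameter is polynomial.

\begin{prop}\label{prop:family}
The modules $\Phi(\Ind U_t)$, $t\in\C$, can be realized on one graded vector space with finite-dimensional components, in such a way that the matrix entries of all generators are entire functions of $t$.
\end{prop}
\begin{proof}
Put $\R':=\R(\nu_1)\otimes\R(\nu_2)$ and $E:=\bigoplus_{\by,\bz}(e_\by\otimes e_\bz)U$. Grade $E$ by the weight of $\bm(\by)\bm(\bz)$; its components are finite-dimensional. We call the strands of $\nu_1$ and of $\nu_2$ the first and the second {\it block}.

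{\bf Step 1: the generic module.} In Theorem \ref{thm:GKLO} replace $w_s$ by $w_s+t$ for all $s$ in the second block, with $t$ an indeterminate. Let the operators act on functions that are symmetric within each block. A linear factor that couples the two blocks is a unit of $\C(t)[[x]]$. So the proof of Proposition \ref{prop:functor} applies to $\R'$ over $\C(t)$, and it makes $E\otimes\C(t)$ a $Y_\sigma(\g)$-module. The matrix entries have poles only in $\frac12\Z$.

{\bf Step 2: a lattice at each point.} Fix $t_0\in\C$ and write $t=t_0+\zeta$. The relations of $\R(\nu_2)$ are invariant under adding $\zeta$ to all dots. Let $U[[\zeta]]$ be $U_{t_0}\otimes\C[[\zeta]]$ with the second block twisted in this way. The completed algebra acts on its induction, so we can form $V:=\Phi(\Ind U[[\zeta]])$. Its graded components are free over $\C[[\zeta]]$, and $V/\zeta V=\Phi(\Ind U_{t_0})$. We shall identify $V[\zeta^{-1}]$ with $E\otimes\C((\zeta))$.

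Let $\delta$ be the product of all $x_l-x_{l'}$ with $l$ in the first block and $l'$ in the second. It is central in $\R'$ and invertible on $U((\zeta))$. For a shuffle $w$, let $\pi_w$ be the operator that merely permutes variables and letters by $w$. All crossings of $w$ are between the two blocks. By the definition of $\tau_l$, we therefore have $\pi_w=\tau_wg_w$ modulo terms with shorter shuffles, where on each word $g_w$ is, up to sign, a product of factors of $\delta$ and their inverses. So the $\pi_w$ form a basis of the induction bimodule over $\R'[\delta^{-1}]$, and
$$\Ind U((\zeta))=\bigoplus_w\pi_w\otimes U((\zeta)).$$

For $v\in(e_\by\otimes e_\bz)U((\zeta))$ let $\bu$ be the union of $\by$ and of the translate of $\bz$ by $t_0$. Put $\Sigma(v):=\sum_w\pi_w\otimes v$, the sum over the shuffles that sort the sites of the two blocks into the order of $\bu$. This vector is $\Sym_\bu$-invariant. For fixed $\bu$, different pairs $(\by,\bz)$ use different shuffles. So $\Sigma:E\otimes\C((\zeta))\to V[\zeta^{-1}]$ is injective, and it is bijective by \eqref{eq:shuffle}.

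As an operator on functions, $\sum_w\pi_w$ takes a function that is symmetric within each block to its symmetrization. It therefore intertwines the operators of Theorem \ref{thm:GKLO}. By faithfulness this identity holds in the completed induction bimodule with $\delta$ inverted. Hence $\Sigma$ is an isomorphism of $Y_\sigma(\g)$-modules.

If $t_0\notin\frac12\Z$, no vertex of one block is equal or adjacent to a vertex of the other. Then $\pi_w=\tau_w$, each sum has one term, and $\Sigma$ maps $E\otimes\C[[\zeta]]$ onto $V$.

{\bf Step 3: gluing.} For each graded component of $E$, take the sheaf of meromorphic functions on $\C$ with values in it whose Laurent expansion at every $t_0$ lies in $\Sigma^{-1}(V)$. It differs from the sheaf of holomorphic functions only by a change of lattice at the points of $\frac12\Z$. So it is a holomorphic vector bundle on $\C$, and such a bundle is trivial. By Step 2 the sum of these bundles is stable under $Y_\sigma(\g)$, and its fibre at $t_0$ is $V/\zeta V$.
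\end{proof}

\section{Kirillov--Reshetikhin modules}\label{sec:KR}

Fix $i\in I$ and $k\in\Z$. From now on we use two red strands:
$$\Lr\ \text{ of colour }i^*\text{ and position }-\eta,\qquad \Rr\ \text{ of colour }i\text{ and position }kd_i.$$
Let $\iota'$ and $\iota$ be the vertices adjacent to $\Lr$ and $\Rr$. Neither depends on $k$. Let $\Delta$ be the Dynkin diagram that contains $\iota$, and let $\tilde\g$ be its Lie algebra. For $a\in\Delta$ we write $\alpha_a$, $h_a$, $\varpi_a$, $f_a$ for the simple root, coroot, fundamental weight and lowering generator of $\tilde\g$. Multisets of vertices of $\Delta$ are identified with sums of simple roots.

Let $\V$ be the irreducible $\tilde\g$-module of highest weight $\lambda:=\varpi_\iota$, with highest weight vector $v$. For a configuration $\by$ in $\Delta$, let $\beta_{>y}(\by)$ be the content of its black strands to the right of $y$, and define $\beta_{<y}$, $\beta_{\leq y}$ likewise.

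\begin{lem}\label{lem:vacuum}
For $k=0$ there is a configuration $\by^0$ with $\bm(\by^0)=1$. Its black strands belong to $\Delta$ and lie strictly between $-\eta$ and $0$. Their content is $\beta:=\varpi_\iota+\varpi_{\iota'}$, and their number is the sum $N$ of the coefficients of $\alpha_i$ in the positive roots of $\g$. For $-\eta<y<0$, the number of strands at a site with vertex $a\in\Delta$ and position $y$ is
\begin{equation}\label{eq:greedy}
n_{a,y}=\langle\varpi_\iota-\beta_{>y}(\by^0),h_a\rangle=\langle\varpi_{\iota'}-\beta_{<y}(\by^0),h_a\rangle.
\end{equation}
The lowest weight of $\V$ is $-\varpi_{\iota'}$.
\end{lem}
\begin{proof}
Write monomials additively, and let $T^y$ be the shift of spectral parameters by $y$. By \eqref{eq:AY} we have $A_{j,0}=\sum_lC_{lj}Y_{l,0}$, where
$$C_{jj}=T^{d_j/2}+T^{-d_j/2},\qquad C_{lj}=-\sum_{G_{jl}(\rho)=0}T^\rho\quad(l\neq j).$$
By definition $\Lambda_{j,0}=\sum_lC_{jl}\Psi_{l,0}$, which involves the transposed matrix.

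By \cite[Theorem 4.1, Lemma 6.8]{FM}, the monomial $Y_{j,0}Y_{j^*,-\eta}$ is a product of factors $A_{l,x}$ with $x\in\frac12\Z$. It is the ratio of the highest and lowest monomials of a fundamental module, our parameter $y$ corresponding to $q^{-2y}$. Thus $CB=1+T^{-\eta}\Pi$, where $\Pi$ is the matrix of $j\mapsto j^*$ and $B$ has entries in $\Z_{\geq0}[T^{\pm1/2}]$. The matrix $C$ has non-zero determinant and commutes with $\Pi$. So $BC=CB$, and $C^{\mathrm t}B^{\mathrm t}=1+T^{-\eta}\Pi$. The $i$-th column of this identity expresses $\Psi_{i,0}\Psi_{i^*,-\eta}$ as a product of factors $\Lambda_{l,y}$ with real $y$. This is $\by^0$.

If $\by^0$ has $N_l$ black strands of colour $l$, a comparison of degrees gives $\sum_lN_lc_{lj}=\delta_{ij}+\delta_{i^*j}$. So $\sum_lN_l\alpha_l^\vee=\varpi_i^\vee+\varpi_{i^*}^\vee$. Pairing with the half-sum of the positive roots gives $\sum_lN_l=N$.

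Take any site $(j,y)$ with $y$ real, and let $a$ be its vertex. The total exponent in $\bm(\by^0)$ of the $\Psi_{j,x}$ with $x\in y+\frac12d_j+d_j\Z_{\geq0}$ is zero. By \eqref{eq:zero} this says
\begin{multline*}
n_{a,y}=\#\{\text{strands adjacent to $a$, right of }y\}\\-2\,\#\{\text{strands with vertex $a$, right of }y\},
\end{multline*}
red strands included. For $y\ll0$ it shows that the total number of strands adjacent to $a$ is twice the number of strands with vertex $a$. Subtracting, we get the same formula for $n_{a,y}$ with ``left'' in place of ``right''.

Consider a component of the graph that carries black strands. By the two formulas, its rightmost black strand has an adjacent red strand on its right, and its leftmost one has an adjacent red strand on its left. These must be $\Rr$ and $\Lr$. So the component is $\Delta$, it contains $\iota'$, and all black strands lie between the red ones. The count for $y\ll0$ now gives the content $\beta$, and the two formulas give \eqref{eq:greedy}.

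Distinct sites at the same position are not adjacent. So by \eqref{eq:greedy} the weight $\varpi_\iota-\beta_{>y}(\by^0)$ is reflected at every site as $y$ decreases. Its final value $\varpi_\iota-\beta=-\varpi_{\iota'}$ is thus an antidominant weight in the orbit of $\lambda$.
\end{proof}

For a word $\bb$ in $\Delta$ put $f_\bb:=f_{b_1}f_{b_2}\cdots$. If $\bb$ is the word of the black strands of $\by$, put $f^\by:=f_\bb/|\Sym_\by|$, a product of divided powers. By \eqref{eq:greedy}, $f^{\by^0}v$ is obtained from $v$ by divided powers that pass from one extremal weight to the next. It therefore generates the lowest weight space of the integral form of $\V$. Let $\varphi\in\V^*$ be the highest weight vector with $\varphi(f^{\by^0}v)=1$.

Let $\R^\lambda(\gamma)$ be the cyclotomic quotient of $\R(\gamma)$. In it the words not ending in $\iota$ are set to zero, and so is the last dot. By Kang--Kashiwara \cite{KK}, the split Grothendieck group of projective $\R^\lambda(\gamma)$-modules is the integral weight space of $\V$ of weight $\lambda-\gamma$, and $\R^\lambda(\gamma)1_\bb$ has class $f_\bb v$. In particular $\R^\lambda(\gamma)$ has $\dim\V_{\lambda-\gamma}$ simple modules. For $\gamma=\beta$ there is a unique one, $M$, and
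\begin{equation}\label{eq:char}
\dim1_\bb M=\varphi(f_\bb v).
\end{equation}
Its dots are nilpotent, since $\R^\lambda(\beta)$ is finite-dimensional and graded.

As $\varphi$ has weight $\varpi_{\iota'}$, every word of $M$ begins with $\iota'$, and none begins with $\iota'\iota'$. By \cite[\S3.2]{KL} the restriction of $M$ to $\R_{\{1\}}$ is then simple, so the first dot acts by zero. The last dot is zero by definition.

Put $\nu:=\Lr+\beta+\Rr$ and $n:=N+2$. We make $M$ an $\R(\nu)$-module by replacing each word $\bb$ with $\Lr\bb\Rr$ and letting $x_1$, $x_n$, $\tau_1$, $\tau_{n-1}$ act by zero. The relation $\tau_1^2=\pm(x_1-x_2)$ holds because both sides vanish. The other relations involving $\tau_1$ have correction terms only when the first letter is repeated, and $\Lr$ is not. The same applies to $\tau_{n-1}$. The module $M$ is admissible and does not depend on $k$. Only the functor $\Phi$ does.

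\begin{prop}\label{prop:KR}
We have $\Phi(M)\cong W^{(i)}_k$ for $k\geq0$, and $\Phi(M)=0$ for $k<0$.
\end{prop}
\begin{proof}
We regard $\by^0$ as a configuration for any $k$ by moving $\Rr$. Then $\bm(\by^0)=\bw:=\Psi_{i,kd_i}/\Psi_{i,0}$, so $\sigma=0$. Suppose $e_\by M\neq0$. Then the black strands of $\by$ lie strictly between $-\eta$ and $kd_i$, and $\dim e_\by M=\varphi(f^\by v)$. In particular $\Phi(M)$ is finite-dimensional.

{\bf Step 1: two inequalities.} Assume first that all black strands of $\by$ lie left of $0$. Run through the sites of $\Delta$ in $(-\eta,0)$ from right to left, and let $a_1,a_2,\dots$ be their vertices. Put $\mu_0:=\lambda$ and $\mu_l:=s_{a_l}\mu_{l-1}$. By \eqref{eq:greedy} we have $\langle\mu_{l-1},h_{a_l}\rangle\geq0$. So the Demazure module generated by $\V_{\mu_l}$ under the raising operators contains the previous one and is stable under $f_{a_l}$. It therefore contains the non-zero vector obtained by applying to $v$ the factors of $f^\by$ at the first $l$ sites. The weight of this vector is $\geq\mu_l$, that is,
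\begin{equation}\label{eq:ineq1}
\beta_{>y}(\by)\leq\beta_{>y}(\by^0)\quad\text{for all }y.
\end{equation}
Now drop the assumption, and apply the same argument to $\varphi\in\V^*$, going from left to right. It gives $\beta_{\leq y}(\by)\leq\beta_{\leq y}(\by^0)$ for $y<0$, and this is trivially true for $y\geq0$. Hence in all cases
\begin{equation}\label{eq:ineq2}
\beta_{>y}(\by)\geq\beta_{>y}(\by^0)\quad\text{for all }y.
\end{equation}
In particular, if all black strands of $\by$ lie left of $0$, then $\by=\by^0$.

By \eqref{eq:greedy}, the rightmost black strand of $\by^0$ is at the site $(i,-\frac12d_i)$. For $k<0$ this is to the right of $\Rr$, so no $\by$ exists and $\Phi(M)=0$.

{\bf Step 2: dominant $\ell$-weights.} Let $k\geq0$. The configuration $\by^0$ contributes $\bw$ with multiplicity one. Let $\by\neq\by^0$. By \eqref{eq:ineq2} and \eqref{eq:step}, $\bm(\by)$ is $\bw$ times a product of factors $A^{-1}_{j,x}$ with real $x$. The rightmost black strand of $\by$ has vertex $\iota$ and is not left of $0$, so its position is at least $\frac12d_i$. Hence $A_{i,0}^{-1}$ is one of the factors.

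Following \cite{FM}, call a monomial $\neq1$ in the $Y_{j,y}^{\pm1}$ {\it negative} if the smallest $y$ that occurs in it carries only negative exponents. Products of negative monomials are negative. By \eqref{eq:AY} every $A^{-1}_{j,x}$ is negative. So is $\bw A_{i,0}^{-1}$, because $\bw$ involves only $Y_{i,y}$ with $y>0$. Thus $\bm(\by)$ is negative, and it is not dominant.

We have shown that $\Phi(M)$ has a single dominant $\ell$-weight, counted with multiplicity. So it is irreducible with highest $\ell$-weight $\bw$.
\end{proof}

\begin{cor}\label{cor:dual}
Put $k':=-k-2\eta/d_i$. We have $\Phi(M^\flat)\cong W^{(i^*)}_{k',\,kd_i+\eta}$ for $k'\geq0$, and $\Phi(M^\flat)=0$ for $k'<0$.
\end{cor}
\begin{proof}
Carry out the above construction for $(i^*,k')$, and translate all positions by $kd_i+\eta$. Its left red strand is then $\Rr$ and its right one is $\Lr$. So it uses the same diagram $\Delta$, with $\V^*$ in place of $\V$. Call its module $M'$.

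By \eqref{eq:char} and Lemma \ref{lem:flat}, we have $\dim1_\ba M^\flat=c\dim1_\ba M'$ for all words $\ba$, with a constant $c$. Each of the two modules has a word, namely that of the relevant $\by^0$ or its reversal, for which the quotient in \eqref{eq:nilhecke} equals $1$. For the other module this quotient is an integer. Thus $c$ and $c^{-1}$ are integers, and $c=1$. So $\Phi(M^\flat)$ and $\Phi(M')$ have the same q-character, and Proposition \ref{prop:KR} applies to the latter.
\end{proof}

\section{Resolutions}\label{sec:main}

\begin{defi}\label{def:terms}
Let $\mu$ be a weight of $\V$ and put $\gamma:=\lambda-\mu$. Let $M_\mu$ be the summand of the restriction of $M$ to the algebra $\R(\Lr+\beta-\gamma)\otimes\R(\gamma+\Rr)$. For $k\in\Z$ and $t\in\C$ set
$$\M_\mu(k,t):=\Phi\big(\Ind(M_\mu^\flat)_t\big),\qquad\M_\mu(k):=\M_\mu(k,0),\qquad\M_p(k):=\bigoplus_{\hgt(\lambda-\mu)=p}\M_\mu(k).$$
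\end{defi}
By \eqref{eq:char}, the $M_\mu$ are exactly the non-zero summands of this shape. By Lemma \ref{lem:flat} the module $M_\mu^\flat$ is anchored. So $\M_\mu(k,t)$ is a non-zero $Y(\g)$-module in category $\cO$.

For a q-character $\chi$, write $\chi^{[t]}$ for the result of replacing $u$ with $u+t$.

\begin{theorem}\label{thm:main}
Let $\g$ be a complex simple Lie algebra, $i\in I$ and $k\in\Z$.
\begin{itemize}
\item[(a)] There is a complex of $Y(\g)$-modules in category $\cO$
$$0\longrightarrow\M_N(k)\longrightarrow\cdots\longrightarrow\M_1(k)\longrightarrow\M_0(k)\longrightarrow0.$$
If $k\geq0$, its only homology is $W^{(i)}_k$, in degree $0$. If $-rh^\vee<kd_i<0$, it is exact. If $kd_i\leq-rh^\vee$, its only homology is $W^{(i^*)}_{k',\,kd_i+\eta}$, in degree $N$, where $k'=-k-rh^\vee/d_i$.
\item[(b)] For each weight $\mu$ of $\V$, the modules $\M_\mu(k,t)$ form a family whose matrix entries are entire in $t\in\C$. For $t\in r\Z$ we have $\M_\mu(k,t)=\M_\mu(k+t/d_i)$.
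\item[(c)] For each $\mu$ there are at most $\dim\V_\mu$ pairs $(Q^*_b,Q_b(k))$ of modules in category $\cO$ over shifted Yangians, with $Q_b^*$ independent of $k$, such that
$$\qc(\M_\mu(k,t))=\sum_b\qc(Q^*_b)\,\qc(Q_b(k))^{[t]}\quad\text{for all }t\in\C.$$
If $\mu$ is extremal, the sum has a single term.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Apply Proposition \ref{prop:antipode} to $M$, with $n=N+2$. For $0\leq p\leq N$, the last $p+1$ letters of a word of $M$ are $p$ black letters followed by $\Rr$. So $C_{p+1}$ is the sum of the $\Ind M_\mu^\flat$ with $\hgt(\lambda-\mu)=p$. Applying the exact functor $\Phi$, we obtain an exact sequence
$$0\to\Phi(M^\flat)\to\M_N(k)\to\cdots\to\M_0(k)\to\Phi(M)\to0.$$
Its two ends are given by Proposition \ref{prop:KR} and Corollary \ref{cor:dual}.

(b) All positions in $\Delta$ lie in $\frac12\Z$, so the first statement is Proposition \ref{prop:family}. A translation by $t\in r\Z$ fixes every black vertex and moves $\Rr$ to $kd_i+t$. This gives the second.

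(c) The composition factors of $M_\mu$ have the form $X\boxtimes Z$, with $X$ and $Z$ simple. Every word of $Z$ ends in $\Rr$, and the dot on $\Rr$ and the last $\tau$ act by zero. So $Z$ is a simple module over $\R^\lambda(\lambda-\mu)$, and there are at most $\dim\V_\mu$ possibilities $Z_b$. Let $X_b$ be the direct sum of the $X$ that occur with $Z_b$, counted with multiplicity.

Both $X_b$ and $Z_b^\flat$ are anchored. Put $Q_b^*:=\Phi(X_b)$ and $Q_b(k):=\Phi(Z_b^\flat)$, where the functor is formed with the single red strand $\Lr$, respectively $\Rr$. The first module does not involve $k$. Since $\flat$ is exact, $M_\mu^\flat$ has the same class as $\bigoplus_bX_b\boxtimes Z_b^\flat$. The formula now follows from \eqref{eq:shuffle}.
\end{proof}

If $\g$ is simply laced or $\alpha_i$ is long, then $d_i=r$, and by (b) a single family contains the $\M_\mu(k)$ for all $k\in\Z$. For a short node there is one family for each residue of $k$ modulo $r$.

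\begin{rem}
The q-characters of the terms are explicit. Let $\bar f^\bz$ be the product $f^\bz$ taken in the opposite order. By Lemma \ref{lem:flat}, \eqref{eq:shuffle} and \eqref{eq:char},
$$\qc(\M_\mu(k))=\sum_{\by,\bz}\varphi(f^\by\bar f^\bz v)\,\bm(\by)\,\bm(\bz).$$
Here $\by$ consists of $\Lr$ and black strands to its right, and $\bz$ consists of $\Rr$ and black strands to its right, of content $\lambda-\mu$. For $\mu=\lambda$ we find that $\qc(\M_\lambda(k,t))$ is $\Psi_{i,kd_i+t}/\Psi_{i,0}$ times the limit of the normalized q-characters of the $W_l^{(i)}$ as $l\to\infty$. This is the q-character of the asymptotic module of \cite{Zh}.
\end{rem}

\begin{example}
Let $\g=\mathfrak{sl}_2$, so that $\eta=N=1$ and $M$ has the single word $\Lr\iota\Rr$. The $\ell$-weights of both terms are
$$\frac{\Psi_{1,-1}\Psi_{1,k}}{\Psi_{1,y-1/2}\Psi_{1,y+1/2}},\qquad y\in\tfrac12+\Z,$$
with $y>-1$ for $\M_0(k)$ and $y>k$ for $\M_1(k)$. Their highest weights are $k$ and $-k-2$, as in \eqref{eq:sl2}. For $k\leq-2$ the map $\M_1(k)\to\M_0(k)$ is surjective, and its kernel has dimension $-k-1$.
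\end{example}

\begin{example}
Let $\g$ be of type $B_2$, with $d_1=2$ and $d_2=1$. The node $i=2$ is not cominuscule. Here $\eta=3$, and $\Delta=A_3$ has middle vertex $b=(2,\frac12+\Z)$ and end vertices $a=(1,2\Z)$, $a'=(1,1+2\Z)$. The module $M$ has dimension two, with words $\Lr baa'b\Rr$ and $\Lr ba'ab\Rr$. The black strands of $\by^0$ are
$$(2,-\tfrac52),\quad(1,-2),\quad(1,-1),\quad(2,-\tfrac12).$$
A basis of $W_k^{(2)}$ is indexed by two elements of $\frac12+\Z$ in $(-3,k)$, together with an even and an odd integer between them. This gives dimensions $1$, $4$, $11$ for $k=0,1,2$. Since $\V=\bigwedge^2\C^4$, the resolution has $1,1,2,1,1$ summands in degrees $0,\dots,4$.

In type $G_2$ the two nodes give resolutions of lengths $6$ and $10$, with $8$ and $25$ summands. The adjoint node of $E_8$ gives one of length $58$, with $241$ summands.
\end{example}

\end{document}
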